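\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\qed}{\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{Degenerate problems in the half-space with arbitrary exponents and complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give necessary and sufficient conditions for
$$
\cL=y^{\alpha_1}\Delta_x+y^{\alpha_2}\left(D_{yy}+\frac cyD_y-\frac b{y^2}\right),\qquad \alpha_1,\alpha_2\in\R,\quad b,c\in\C,
$$
to generate an analytic semigroup in the power weighted $L^p$ spaces of the half-space, and to have the natural domain. The semigroup has maximal regularity. The tangential diffusion can destroy generation: for $\alpha_2\ne2$, the largest sector of discriminants $D=b+(c-1)^2/4$ in which this does not happen is $|\arg D|\le\frac\pi2\left(1+|2-\alpha_2|/|\alpha_1|\right)$, apart from one borderline case governed by a Bochner--Riesz multiplier.
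\end{abstract}

\section{Introduction}
This paper is concerned with the operators
$$
\cL=y^{\alpha_1}\Delta_x+y^{\alpha_2}L_y,\qquad L_y=D_{yy}+\frac cyD_y-\frac b{y^2},
$$
and $D_t-\cL$ in the spaces $L^p_m=L^p(\R^{N+1}_+;y^mdxdy)$, where $N\ge1$, $1<p<\infty$, $m\in\R$. The exponents are arbitrary real numbers and $b,c$ are arbitrary complex numbers. We set
$$
a=2-\alpha_2,\quad k=2+\alpha_1-\alpha_2,\quad D=b+\Big(\frac{c-1}2\Big)^2,\quad s_{1,2}=\frac{c-1}2\mp\nu,
$$
where $\nu^2=D$ and, for the moment, $\Rp\nu\ge0$.

Metafune, Negro and Spina \cite[Theorem 8.2]{MNS} proved that $\cL$, with the boundary behaviour $y^{-s_1}$, generates a bounded analytic semigroup with maximal regularity and has a weighted Sobolev space as its domain, provided that
$$
b,c\in\R,\quad D\ge0,\quad a>0,\quad k>0,\quad s_1+\alpha_1^-<\frac{m+1}p<s_2+a.
$$
They left open the cases $a\le0$, $k\le0$, and the exact generation interval when $\alpha_1<0$. Mixed derivatives and oblique drifts were added in \cite{MNS2,Negro}, for real coefficients and with the same restrictions on the exponents. For related equations with rough coefficients see \cite{DPT}. In the absence of $\Delta_x$, the generation interval for real coefficients and $D\ge0$ was found in \cite{MOSS}, and the $L^2$ theory for complex or negative $D$ is developed in \cite{BDG,MS}.

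Our purpose is to replace all the above assumptions by necessary and sufficient ones. If $\alpha_2=2$ no condition is needed (Theorem \ref{azero}). Let $\alpha_2\neq2$. No realization of $\cL$ generates a semigroup unless
\begin{equation}\label{G}
\Rp s_1-a^-<\frac{m+1}p<\Rp s_2+a^+
\end{equation}
(Proposition \ref{none}). Under \eqref{G}, the natural realization generates an analytic semigroup if and only if $\omega<\pi/2$. Here $\omega$ is the largest argument of the eigenvalues of an ordinary differential operator, and does not depend on $N,p,m$. The semigroup then has maximal regularity and its angle is exactly $\pi/2-\omega$ (Theorem \ref{gen}). Moreover $y^{\alpha_1}\Delta_xu$ and $y^{\alpha_2}L_yu$ are separately controlled by $\cL u$ if and only if
\begin{equation}\label{S}
\Rp s_1-k^-<\frac{m+1}p+\alpha_1<\Rp s_2+k^+\qquad\text{(equalities allowed if $k=0$)}
\end{equation}
(Theorem \ref{dom}).

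The condition on $\omega$ is made explicit in Theorem \ref{main}: it holds for every $D$ on the ray $\arg D=\pm\vartheta$ if and only if
\begin{equation}\label{sector}
\vartheta\le\vartheta_*:=\frac\pi2\left(1+\left|\frac{2-\alpha_2}{\alpha_1}\right|\right)\qquad(\vartheta_*=\infty\text{ if }\alpha_1=0).
\end{equation}
In particular, for the exponents considered in \cite{MNS}, \emph{the theorem of that paper holds for all complex $b,c$, with no condition on $D$, if and only if $\alpha_1+\alpha_2\le2$}. The threshold is visible already for real coefficients: if $\alpha_1+\alpha_2>2$, the theorem holds for $D\ge-(1-\alpha_2/2)^2$ and fails for all sufficiently negative $D$. The case $k=0$, $D<0$ is excluded from these statements and is treated in Proposition \ref{BR}.

Two questions are not answered here. On a ray outside \eqref{sector} generation fails for large $|D|$, but we do not know whether the set where it fails is a half-line. Also, when several boundary conditions are possible, we consider only those given by the two indicial roots.

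As in \cite{MNS,MNS1}, we take the Fourier transform in $x$, treat $\lambda$ and $|\xi|^2$ symmetrically, and apply an operator valued multiplier theorem. Those papers estimate the symbol by domination, which needs positivity and is not available here. We estimate the Green function directly, and locate its poles by classical tools: integration by parts in the complex domain \cite{Hille}, rotation of the variable \cite{Sibuya}, and the harmonic approximation.

Sections 2 and 3 contain the multiplier results and the definition of the operator. The Green function is estimated in Section 4. Generation and the domain are the subjects of Sections 5 and 6, and $\omega$ is studied in Section 7. Section 8 deals with the borderline case and with examples.

\medskip
\noindent\textbf{Notation.} We write $s^\pm=\max\{\pm s,0\}$, and $D<0$ means that $D$ is real and negative. Primes denote derivatives in the normal variable. The maximal operator $\cL_{max}$ has domain $\{u\in L^p_m\cap W^{2,p}_{loc}:\cL u\in L^p_m\}$ and is closed by interior regularity. A \emph{realization} is a restriction of $\cL_{max}$ whose domain contains $C_c^\infty(\R^{N+1}_+)$.

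\section{Square functions and multipliers}
A family of operators on an $L^p$ space is $\mathcal R$-bounded if $\|(\sum|S_if_i|^2)^{1/2}\|_p\le C\|(\sum|f_i|^2)^{1/2}\|_p$ for all finite choices of $S_i$ and $f_i$. We use the following results, see \cite[Theorem 1.11]{KW} and \cite[Theorem 4.3.9]{PS}.

\begin{teo}\label{weis}
Let $Y$ be an $L^p$ space, $1<p<\infty$.
\begin{itemize}
\item[(i)] If $A$ is densely defined in $Y$ and $\{\lambda(\lambda-A)^{-1}:|\arg\lambda|\le\phi\}$ is $\mathcal R$-bounded for some $\phi>\pi/2$, then $A$ generates a bounded analytic semigroup of angle at least $\phi-\pi/2$, with maximal regularity.
\item[(ii)] If $\{|\xi|^{|\gamma|}D^\gamma S_i(\xi):\xi\ne0,\ |\gamma|\le N,\ i\in I\}$ is $\mathcal R$-bounded in $Y$, then the Fourier multipliers with symbols $S_i$ are $\mathcal R$-bounded in $L^p(\R^N;Y)$.
\end{itemize}
\end{teo}
Since $\mathcal R$-bounds pass to closed absolutely convex hulls, Cauchy's formula gives the next corollary.
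\begin{cor}\label{hol}
If the $S_i(\tau)$ are holomorphic for $|\arg\tau|<\eps$ and $\mathcal R$-bounded jointly in $i,\tau$, then the multipliers $S_i(|\xi|^2)$ are $\mathcal R$-bounded in $L^p(\R^N;Y)$.
\end{cor}

Let $Y_w=\{v:e^{wr}v\in L^p(\R)\}$. Fix $\rho,d\in\R$ and $\delta>0$. Put $\psi(s)=\min\{s,\sqrt s\}$, $h(s)=s^{-1/2}$ for $s\ge1$, and $h(s)=s^{-2\rho^-/|d|}$ for $s\le1$ (this is read as $1$ if $d=0$). For $\mu>0$ and $T(r)=\mu e^{dr}$ define
$$
g_{\mu,d}(r,t)=h(T^*)\exp\Big(-\rho|r-t|-\delta\Big|\int_r^t\psi(T)\Big|\Big),\qquad T^*=\max\{T(r),T(t)\}.
$$
\begin{lem}\label{kern}
Let $|w-d/2|<\rho+|d|/2$, equality being allowed if $d=0$. Then the integral operators whose kernels are bounded in modulus by $g_{\mu,d}(r,t)\mu e^{dt}$, for some $\mu>0$, form an $\mathcal R$-bounded set in $Y_w$.
\end{lem}
{\sc Proof.} By the Fefferman--Stein inequality \cite[Chapter II]{Stein}, it suffices to dominate the operator with kernel $K=e^{w(r-t)}g_{\mu,d}(r,t)T(t)$ by the Hardy--Littlewood maximal function, uniformly in $\mu$. If $d=0$, then $K\le\psi(\mu)e^{-\delta\psi(\mu)|r-t|}$.

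If $d\ne0$, the hypothesis gives $e^{w(r-t)-\rho|r-t|}T(t)\le T^*e^{-\kappa|r-t|}$ for some $\kappa>0$, and also $2\rho^-<|d|$. Hence $K\le e^{-\kappa|r-t|}$ when $T^*\le1$. When $T^*\ge1$ we have $\delta|\int_r^t\psi(T)|\ge\kappa\sqrt{T^*}\min\{|r-t|,1\}$, after decreasing $\kappa$. As $T^*\simeq T(r)$ for $|r-t|\le1$, in all cases
$$
K\le Ce^{-\kappa|r-t|}+C\sqrt{T(r)}\,e^{-\kappa\sqrt{T(r)}|r-t|}.
$$
\qed

\section{A change of variables and the boundary conditions}
Let $u(x,y)=y^{-(c-1)/2}v(x,r)$, $r=\log y$, and $w=\frac{m+1}p-\Rp\frac{c-1}2$. The map $u\mapsto v$ is an isometry of $L^p_m$ onto $X_w=L^p(\R^N;Y_w)$, and $\cL$ becomes
$$
\cL v=e^{-ar}\left(v''-Dv+e^{kr}\Delta_xv\right).
$$
Conditions \eqref{G} and \eqref{S} read
$$
|w-a/2|<\Rp\nu+|a|/2,\qquad |w+\alpha_1-k/2|<\Rp\nu+|k|/2,
$$
with equality allowed in the second if $k=0$. The reflection $r\mapsto-r$ changes the signs of $a,k,w$ and of $\alpha_1=k-a$. \emph{We therefore give definitions and proofs for $a\ge0$; for $a<0$ they refer to the reflected operator.} The case $a\ne0$, $k=0$, $D<0$ is excluded until Section 8, except in Proposition \ref{none}(i).

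The number $\nu$ is a root of $D$ with $\Rp\nu\ge0$; both roots may be taken if $D<0$. When $a,k>0$ we also admit a root with
$$
-\tfrac12\min\{a,k\}<\Rp\nu<0 .
$$
For $b=0$, $\nu=(c-1)/2$, this covers the Neumann problem of \cite[Theorem 7.1]{MNS}.

Let $\mathcal Z=\{\varphi:\hat\varphi\in C_c^\infty(\R^N\setminus\{0\})\}$ and let $v_\varphi=\varphi*v$ be the convolution in $x$. If $v\in D(\cL_{max})$ and $\varphi\in\mathcal Z$, the equation shows that $v_\varphi\in W^{2,p}_{loc}(\R;L^p(\R^N))$. Put
$$
Bv=e^{\nu r}(v'-\nu v)=y^{s_2}(yD_yu+s_1u).
$$
If $a>0$ and $k\ge0$, we define $\cL_\nu$ as the realization with domain
$$
D(\cL_\nu)=\Big\{v\in D(\cL_{max}):\ \lim_{r\to-\infty}\|Bv_\varphi(\cdot,r)\|_p=0\ \text{ for all }\varphi\in\mathcal Z\Big\}.
$$
If $a>0>k$ we set $\cL_\nu=\cL_{max}$.

\section{The one dimensional problem}
Let $a>0$. The Fourier transform in $x$, with $\tau=|\xi|^2$, turns $\lambda v-\cL v=f$ into $-v''+qv=e^{ar}f$, where
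$$
q=D+\lambda e^{ar}+\tau e^{kr}.
$$
We use the Liouville--Green theorem \cite[Chapter 6, \S11]{Olver} in the following form.
\begin{teo}\label{LG}
Assume that $q$ avoids $]-\infty,0]$ on an interval $I$ and that $\eta=\int_I|q^{-1/4}(q^{-1/4})''|\le1$. Then $v''=qv$ has on $I$ the solutions
$$
q^{-1/4}e^{\pm\int\sqrt q}\,(1+e_\pm),\qquad |e_\pm|+|q^{-1/2}e_\pm'|\le C\eta .
$$
\end{teo}
The errors are obtained by iteration from Volterra equations with kernels bounded by $|q^{-1/4}(q^{-1/4})''|$. They therefore depend continuously, or holomorphically, on the parameters whenever this function has an integrable majorant.

The \emph{leading coefficient} at $+\infty$ is $\lambda$, $\tau$ or $\lambda+\tau$, according as $k<a$, $k>a$ or $k=a$. If it avoids $]-\infty,0]$, there is a solution $v_+$ of $v''=qv$ which decays superexponentially at $+\infty$, and every independent solution grows superexponentially. We define a second solution $v_-$ as follows.
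\begin{itemize}
\item If $k<0$, then $\tau$ is the leading coefficient at $-\infty$, and $v_-$ is the solution decaying there.
\item If $k>0$, then $v_-=e^{\nu r}\sum_{i,j\ge0}c_{ij}(\lambda e^{ar})^i(\tau e^{kr})^j$, where $c_{00}=1$ and $n(n+2\nu)c_{ij}=c_{i-1,j}+c_{i,j-1}$ with $n=ia+jk$. The series is entire.
\item If $k=0$, we use the terms with $j=0$, and replace $\nu$ by $\nu_\tau=\sqrt{D+\tau}$.
\end{itemize}
In the last case $\nu_\tau-\nu=\tau/(\nu_\tau+\nu)$ and $D\notin\,]-\infty,0[$. Hence, for $|\arg\tau|$ small and $|\tau|\le M$,
\begin{equation}\label{nutau}
\Rp\nu_\tau\ge\Rp\nu+\delta_M|\tau|,\qquad\delta_M>0 .
\end{equation}
The Wronskian and the Green function are
$$
W(\lambda,\tau)=v_-'v_+-v_-v_+',\qquad \Gamma(r,t)=W^{-1}v_-(r\wedge t)\,v_+(r\vee t).
$$
The normalization of $v_\pm$ affects neither $\Gamma$ nor the zeros of $W$, and can be chosen locally holomorphic. If $k\geq0$ and $q$ contains only one non-constant exponential, then $v_-,v_+$ are multiples of modified Bessel functions $I_n,K_n$, so that $W\ne0$. Translating $r$ we see that
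\begin{equation}\label{trans}
W(\lambda,\tau)=0\quad\Longrightarrow\quad W(\lambda e^{as},\tau e^{ks})=0,\qquad s\in\R .
\end{equation}
With the convention $\sup\emptyset=0$, we define
$$
\omega=\sup\big\{\pi-|\arg\lambda|:\ \lambda\in\C\setminus]-\infty,0],\ W(\lambda,1)=0\big\}.
$$
Thus $\omega=0$ if $k=0$ or $k=a$. If $k<0$ and $D<0$, then $\omega=\pi$. Indeed, the lowest eigenvalue of $-d^2/dr^2+\lambda e^{ar}+e^{kr}$ moves continuously from $0$ to $\infty$ as $\lambda>0$ does, and so equals $-D$ for some $\lambda>0$.

\begin{prop}\label{green}
Let $\rho=\Rp\nu$ if $\nu\ne0$, and let $\rho$ be any negative number if $\nu=0$. For $0<\phi<\pi-\omega$ there are $\eps,\delta,C>0$ such that, for $|\arg\lambda|\le\phi$ and $|\arg\tau|\le\eps$, we have $W\neq0$ and
$$
|\Gamma|\le Cg_{|\lambda|,a},\qquad |\Gamma|\le Cg_{|\tau|,k}.
$$
In the second estimate we exclude $k=\nu=0$. Moreover, if $\omega>0$, the supremum defining $\omega$ is attained.
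\end{prop}
{\sc Proof.} We may disregard the case $k<0$, $D<0$. For the moment let $\phi<\pi$ be arbitrary and $\eps$ small. Put $T_1=|\lambda|e^{ar}$, $T_2=|\tau|e^{kr}$, $P=T_1+T_2$.

\emph{Step 1: the region where $P$ is large.} We have $|q-D|\simeq P$, and $\arg(q-D)$ stays away from $\pm\pi$. So for some $\delta>0$ and all large $M$
\begin{equation}\label{large}
|q|\simeq P,\qquad \Rp\sqrt q\ge\rho+\delta\sqrt P+|P'|/P\qquad\text{on }\{P\ge M\}.
\end{equation}
On this set $|q^{-1/4}(q^{-1/4})''|\le C\sum_j|T_j'|\max\{T_j,M\}^{-3/2}$, whose integral is $O(M^{-1/2})$. We fix $M$ so large that Theorem \ref{LG} applies and the two solutions it provides have Wronskian close to $2$ in modulus. If $P\ge M$ on $[r,t]$, then \eqref{large} gives
\begin{equation}\label{wall}
\big(P(r)P(t)\big)^{-1/4}e^{-\int_r^t\Rp\sqrt q}\le\big(P(r)\vee P(t)\big)^{-1/2}e^{-\int_r^t(\rho+\delta\sqrt P)} .
\end{equation}
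Let $J=\{T_1<M,\ T_2<M\}$, an interval. If $J$ is empty, then $v_\pm$ are the solutions of Theorem \ref{LG} on $\R$. Hence $W\ne0$, and \eqref{wall} proves both estimates.

If $J\neq\emptyset$, write $[v]=|v|+|v'|$. We claim that it is enough to prove
\begin{equation}\label{inner}
[v_-](r)\,[v_+](t)\le C|W|\,e^{-\tilde\rho(t-r)+2\rho^-\ell},\qquad r\le t\ \text{ in }\overline J .
\end{equation}
Here $\ell=\operatorname{dist}([r,t],\partial J)$, $\tilde\rho=\rho$ if $k\ne0$, and $\tilde\rho=\rho+\delta|\tau|$ if $k=0$.

Indeed, let $T=\mu e^{dr}$ be one of $T_1,T_2$. If $d\neq0$, then $\int_J\psi(T)\le M/|d|$ and $T^*\le Me^{-|d|\ell}$. If $d=0$, then $\psi(T)\le|\tau|$ and $\rho>0$. So \eqref{inner} gives the estimates for $r,t\in\overline J$. On each component of $\R\setminus J$, one of $v_\pm$ is the decaying solution of Theorem \ref{LG}. The other is a combination of the two solutions of that theorem, with coefficients controlled by its Cauchy data on $\partial J$. Hence the remaining positions of $r,t$ are obtained by applying \eqref{inner} at the nearest points of $\overline J$, where $\ell=0$, and \eqref{wall} on the parts of $[r,t]$ outside $J$.

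From now on the decaying solutions are normalized as in Theorem \ref{LG}, with the integral starting at the adjacent endpoint of $J$.

\emph{Step 2: $k\ge0$.} After a translation $J=]-\infty,0[$. Then $(\lambda,\tau)$ lies in the compact set where $\max\{|\lambda|,|\tau|\}=M$ (and $|\lambda|=M$ if $k=0$), $|\arg\lambda|\le\phi$, $|\arg\tau|\le\eps$, zero values being included. On this set $P^{-1/2}$ decays exponentially at $+\infty$, uniformly, so $W$ is continuous. Also $W\neq0$ if $\lambda\tau=0$ or $k=0$. If $\phi<\pi-\omega$, then $W\ne0$ for $\tau>0$ as well, by \eqref{trans}. Decreasing $\eps$ we get $|W|\ge1/C$.

Let $\sigma=\Rp\nu$ if $k>0$, and $\sigma=\Rp\nu_\tau$ if $k=0$. The series for $v_-$ and Gronwall's lemma for $v_+$ give
$$
[v_-](r)\le Ce^{\sigma r},\qquad[v_+](t)\le Ce^{-|\sigma|t},\qquad r,t\le0,
$$
with an extra factor $1+|t|$ in the second bound if $\nu=0$. Together with \eqref{nutau}, this proves \eqref{inner}.

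\emph{Step 3: $k<0$.} Now $J=]r_-,r_+[$ and $P=Me^{a(r-r_+)}+Me^{k(r-r_-)}$. Either $\Rp\nu>0$ or $\nu=0$. Every solution satisfies
\begin{equation}\label{voc}
v(r)=v(s)\cosh\nu(r-s)+v'(s)\frac{\sinh\nu(r-s)}\nu+\int_s^r\frac{\sinh\nu(r-t)}\nu(q-D)v\,dt .
\end{equation}
Gronwall's lemma, applied on the two halves of $J$ in turn, gives on $J$
$$
[v_\pm](r)\le Ce^{\rho|r-r_\pm|}\quad(\nu\ne0),\qquad[v_\pm](r)\le C(1+|r-r_\pm|)\quad(\nu=0).
$$
Thus \eqref{inner} follows from $|W|\ge e^{\rho|J|}/C$, respectively $|W|\ge(1+|J|)/C$. For $|J|$ bounded and $\phi<\pi-\omega$ this holds by compactness, as in Step 2.

Let $|J|\to\infty$ along a sequence on which $\arg\lambda$ and $\arg\tau$ converge. Then $v_\pm(r_\pm+\cdot)$ converge to the decaying solutions of equations with one exponential. These are Bessel functions $K_n(z)$, which behave like $z^{-n}$ or $\log z$ as $z\to0$. By dominated convergence in \eqref{voc} with $s=r_\pm$, there are $\gamma_\pm\ne0$ such that, at the midpoint of $J$,
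$$
v_\pm\sim\gamma_\pm e^{\nu|J|/2},\quad v'_\pm\sim\mp\nu v_\pm\quad(\nu\ne0),\qquad v_\pm\sim\gamma_\pm|J|/2,\quad v_\pm'\to\mp\gamma_\pm\quad(\nu=0).
$$
Hence $W\sim2\nu\gamma_+\gamma_-e^{\nu|J|}$, respectively $W\sim\gamma_+\gamma_-|J|$, as required.

Finally, for every $\phi<\pi$ the three steps show that $W(\lambda,1)\ne0$ when $|\arg\lambda|\le\phi$ and $|\lambda|$ is small or large. The zeros in this sector form a compact set, and the last assertion follows.
\qed

We shall also need the behaviour as $r\to-\infty$. If $k>0$, $\sigma=\Rp\nu$ and $\kappa=\min\{a,k\}$, then
\begin{equation}\label{as1}
v_-\sim e^{\nu r},\quad Bv_-=O(e^{(2\sigma+\kappa)r}),\quad v_+=O(|r|e^{-|\sigma|r}),\quad Bv_+\to-W .
\end{equation}
The last relation follows from the others, since $W=e^{-\nu r}(v_+Bv_--v_-Bv_+)$ and $\sigma-|\sigma|+\kappa>0$. If $k=0$, then
\begin{equation}\label{as2}
v_-\sim e^{\nu_\tau r},\qquad v_+\sim\frac W{2\nu_\tau}e^{-\nu_\tau r},\qquad v_\pm'\sim\mp\nu_\tau v_\pm .
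\end{equation}
All these relations are locally uniform in the parameters.

\section{Generation and maximal regularity}
\begin{teo}\label{gen}
Let $\alpha_2\ne2$ and assume \eqref{G}. Then $\cL_\nu$ generates an analytic semigroup in $L^p_m$ if and only if $\omega<\pi/2$. In this case the semigroup is bounded analytic of angle exactly $\pi/2-\omega$ and has maximal regularity. If $\omega>\pi/2$, then $\cL_\nu$ does not generate a $C_0$-semigroup.
\end{teo}
{\sc Proof.} \emph{The multiplier.} Let $0<\phi<\pi-\omega$ and
$$
R(\lambda,\tau)f(r)=\int_\R\Gamma(r,t)e^{at}f(t)\,dt .
$$
By Proposition \ref{green}, with $\rho$ close to $0$ if $\nu=0$, and by Lemma \ref{kern}, the operators $\lambda R(\lambda,\tau)$ are $\mathcal R$-bounded in $Y_w$. They are holomorphic in $\tau$. By Corollary \ref{hol}, the symbols $R(\lambda,|\xi|^2)$ define operators $R(\lambda)$ on $X_w$, and $\{\lambda R(\lambda):|\arg\lambda|\le\phi\}$ is $\mathcal R$-bounded. We show that $R(\lambda)=(\lambda-\cL_\nu)^{-1}$.

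Fix $\varphi\in\mathcal Z$. Let $Z\subset L^p(\R^N)$ consist of the functions with Fourier support in a compact annulus containing $\operatorname{supp}\hat\varphi$ and not the origin. On $Z$ the operator $H=-\Delta_x$ is bounded, with spectrum in $]0,\infty[$. The Dunford integral allows us to substitute $H$ for $\tau$ in $v_\pm$, $W^{-1}$ and $\Gamma$, and preserves estimates which are locally uniform in $\tau$.

\emph{Surjectivity.} If $v=R(\lambda)f$, then, with $\tau=H$,
$$
v_\varphi=W^{-1}(v_+F_-+v_-F_+),\qquad F_-=\int_{-\infty}^rv_-e^{at}f_\varphi\,dt,\quad F_+=\int_r^\infty v_+e^{at}f_\varphi\,dt .
$$
So $(\lambda-\cL)v_\varphi=f_\varphi$. The functions $f_\varphi$ are dense and $\cL_{max}$ is closed, hence $(\lambda-\cL_{max})R(\lambda)=I$.

Let $k\ge0$. Then $Bv_\varphi=W^{-1}((Bv_+)F_-+(Bv_-)F_+)$. For $\tau$ on the Dunford contour and $\sigma$ as in Step 2 above, H\"older's inequality gives
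$$
F_-=O(e^{(\sigma+a-w)r}),\qquad F_+=O\big(r^2(1+e^{(a-w-|\sigma|)r})\big),\qquad r\to-\infty .
$$
Since $\Rp\nu+a-w>0$, both products tend to $0$, by \eqref{as1} or \eqref{as2}. Therefore $v\in D(\cL_\nu)$.

\emph{Injectivity.} If $\cL_\nu v=\lambda v$, then $v_\varphi=v_-z_-+v_+z_+$ with $z_\pm\in Z$. If $k\ge0$, then $Bv_-\to0$ and $1/Bv_+$ stays bounded as $r\to-\infty$, so the boundary condition gives $z_+=0$. If $k<0$, then $v_-$ and $1/v_+$ decay superexponentially at $-\infty$, so $v_\varphi\in X_w$ gives $z_+=0$. The same argument at $+\infty$ gives $z_-=0$. Since $\varphi$ is arbitrary, $v=0$.

If $\omega<\pi/2$, Theorem \ref{weis}(i) now yields generation, maximal regularity, and an angle at least $\pi/2-\omega$.

\emph{The spectrum.} The remaining assertions follow once we show that $W(\lambda_0,1)=0$ puts the whole ray $\R_+\lambda_0$ in the spectrum of $\cL_\nu$. In this situation $k\ne0$, and $v_-$ belongs to $Y_w$ with all its derivatives. So $\Phi(\xi)=v_-(\cdot+\frac2k\log|\xi|)$ is a smooth $Y_w$-valued function of $\xi\ne0$. For $\xi_0\ne0$, $0\ne\chi\in C_c^\infty(\R^N)$ and large $n$, define $v_n$ by $\hat v_n=\chi(n(\xi-\xi_0))\Phi(\xi)$. Then $v_n\in D(\cL_\nu)$ and
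$$
\widehat{\cL v_n}=\lambda_0|\xi|^{2a/k}\hat v_n .
$$
The substitution $\xi=\xi_0+\xi'/n$ shows that $\|(\lambda_0|\xi_0|^{2a/k}-\cL)v_n\|=O(1/n)\|v_n\|$.
\qed

\begin{teo}\label{azero}
Let $\alpha_2=2$. For all $\alpha_1,b,c,m,p$, the operator $\cL_{max}$ generates an analytic semigroup of angle $\pi/2$, with maximal regularity on bounded intervals. On its domain
$$
\|y^{\alpha_1}D_{x_ix_j}u\|_{L^p_m}+\|y^2L_yu\|_{L^p_m}\le C\big(\|\cL u\|_{L^p_m}+\|u\|_{L^p_m}\big).
$$
\end{teo}
{\sc Proof.} Take $\phi<\pi$ and $\rho>|w|$. Step 1 of Proposition \ref{green} is valid for $a=0$ and any $\rho$, and $J=\emptyset$ when $|\lambda|\ge M$. For such $\lambda$ both Green function estimates hold, and $v_\pm$ and $1/v_\mp$ are $O(e^{-\rho|r|})$ at $\pm\infty$. The preceding proof shows that $\lambda(\lambda-\cL_{max})^{-1}$ is $\mathcal R$-bounded for $|\lambda|\ge M$, $|\arg\lambda|\le\phi$, and Theorem \ref{weis}(i) applies to a translate of $\cL_{max}$. By Lemma \ref{kern} in $Y_{w+\alpha_1}$ and Corollary \ref{hol}, $|\xi|^2e^{\alpha_1r}R(M,|\xi|^2)$ is a multiplier. This bounds $y^{\alpha_1}\Delta_xu$, and the Calder\'on--Zygmund inequality in $x$ completes the proof.
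\qed

We now turn to arbitrary realizations.
\begin{lem}\label{cut}
Assume that $\|v\|_{Y_w}\le C\|e^{-ar}(v''-qv)\|_{Y_w}$ for $v\in C_c^\infty(\R)$. If $v''=qv$, if $v,v'$ decay superexponentially at $+\infty$, and if $|v'|+|v/r|=O(e^{(a-w)r})$ at $-\infty$, then $v=0$.
\end{lem}
{\sc Proof.} Apply the inequality to $\chi(r/n)v$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. The right hand side is $O(n^{1/p-1})$.
\qed

\begin{prop}\label{none}
Let $\alpha_2\ne2$, $\Rp\nu\ge0$, and let a realization $A$ generate a $C_0$-semigroup in $L^p_m$.
\begin{itemize}
\item[(i)] Condition \eqref{G} holds.
\item[(ii)] If $ak<0$ or $|w-a/2|\ge|a|/2-\Rp\nu$, then $\omega\le\pi/2$, and $\omega<\pi/2$ if the semigroup is analytic.
\end{itemize}
\end{prop}
{\sc Proof.} The operator $\cL$ is formally symmetric for the bilinear pairing $\int v\tilde v\,e^{ar}dxdr$, under which $(p,w)$ is dual to $(p',a-w)$. So the adjoint of $A$ also acts as $\cL$ on test functions. Let $\lambda$ be in the resolvent set of $A$. Testing with $e^{ix\cdot\xi}\chi(x/n)v(r)$ and letting $n\to\infty$, we obtain the hypothesis of Lemma \ref{cut} for every $\tau\ge0$, both for $(p,w)$ and for $(p',a-w)$.

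Take $\lambda>0$ large and $\tau=0$. Then $|v_+'|+|v_+/r|=O(e^{-r\Rp\nu})$ at $-\infty$. The lemma forces $a-w>-\Rp\nu$ and $w>-\Rp\nu$, which is \eqref{G}.

If the conclusion of (ii) fails, then \eqref{trans} provides a zero $(\lambda,\tau)$ of $W$ with $\tau>0$ and $\lambda$ in the resolvent set of $A$. The corresponding $v_-$ contradicts the lemma if $k<0$, if $a-w\le\Rp\nu$, or if $w\le\Rp\nu$.
\qed

\section{The domain}
As in \cite{MNS}, $W^{2,p}_{\mathcal N}(\alpha_1,\alpha_2,m)$ denotes the space of all $U\in W^{2,p}_{loc}$ such that
$$
U,\quad y^{\alpha_1}D_{x_ix_j}U,\quad y^{\alpha_1/2}\nabla_xU,\quad y^{\alpha_2}D_{yy}U,\quad y^{\alpha_2/2}D_yU,\quad y^{\alpha_2-1}D_yU\ \in L^p_m .
$$
\begin{teo}\label{dom}
Let $\alpha_2\ne2$, $\omega<\pi/2$, and assume \eqref{G}. Then $y^{\alpha_1}\Delta_xu\in L^p_m$ for every $u\in D(\cL_\nu)$ if and only if \eqref{S} holds. In this case
\begin{equation}\label{split}
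\|y^{\alpha_1}D_{x_ix_j}u\|_{L^p_m}+\|y^{\alpha_2}L_yu\|_{L^p_m}\le C\|\cL u\|_{L^p_m},\qquad u\in D(\cL_\nu),
\end{equation}
and, if $\alpha_2<2$,
$$
D(\cL_\nu)=y^{-s_1}W^{2,p}_{\mathcal N}(\alpha_1,\alpha_2,m-p\Rp s_1).
$$
\end{teo}
{\sc Proof.} \emph{Sufficiency.} If $k\le0$, then \eqref{G} and \eqref{S} imply $\Rp\nu>0$, so the second estimate of Proposition \ref{green} is available. The operator $\tau e^{\alpha_1r}R(\lambda,\tau)$ on $Y_w$ is similar, through multiplication by $e^{\alpha_1r}$, to the operator with kernel $\Gamma(r,t)\tau e^{kt}$ on $Y_{w+\alpha_1}$. Lemma \ref{kern} and Corollary \ref{hol} give $\|e^{\alpha_1r}\Delta_xv\|\le C\|\lambda v-\cL v\|$ for $v\in D(\cL_\nu)$, uniformly in $\lambda>0$. Letting $\lambda\to0$ and using the Calder\'on--Zygmund inequality in $x$, we get \eqref{split}.

\emph{Necessity.} The right inequality in \eqref{S} follows from \eqref{G}, so we prove the left one. If $k>0$, take $0\neq\varphi\in\mathcal Z$ and cut off near $+\infty$ the function $v_-\varphi$, where $\lambda=0$ and $\tau=H$. The result $v$ belongs to $D(\cL_\nu)$, and $\Delta_xv\sim e^{\nu r}\Delta\varphi$ at $-\infty$. Hence $w+\alpha_1>-\Rp\nu$.

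Let $k\le0$. The closed graph theorem gives $\|e^{\alpha_1r}\Delta_xv\|\le C(\|\cL v\|+\|v\|)$ for test functions. Applying this to $v(e^{ks/2}x,r+s)$ and letting $s\to\infty$ removes the last term. Testing as in Proposition \ref{none} we find
$$
\tau\|v\|_{Y_{w+\alpha_1}}\le C\|e^{-kr}(v''-Dv-\tau e^{kr}v)\|_{Y_{w+\alpha_1}},\qquad v\in C_c^\infty(\R),\ \tau>0 .
$$
If $k<0$, we reflect $r$ and use Lemma \ref{cut} as in the proof of Proposition \ref{none}(i). This gives $-w-\alpha_1<|k|+\Rp\nu$. If $k=0$ and $w+\alpha_1<-\Rp\nu$, we choose $\tau>0$ with $\Rp\nu_\tau=-w-\alpha_1$. Then the functions $\chi(r/n)e^{\nu_\tau r}$ violate the inequality.

\emph{The Sobolev space.} Suppose that $v$, $e^{\alpha_1r}\Delta_xv$ and $F=e^{-ar}(v''-Dv)$ belong to $X_w$; this is true in both spaces to be compared. Since $(Bv)'=e^{(\nu+a)r}F$ and $w<a+\Rp\nu$, the function $Bv$ has a limit $z\in L^p(\R^N)$ at $-\infty$, and
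$$
e^{-ar}(v'-\nu v)=e^{-(\nu+a)r}z+\int_{-\infty}^re^{-(\nu+a)(r-t)}F(t)\,dt .
$$
The integral belongs to $X_w$ by Young's inequality, while the first term does so only if $z=0$. With $U=y^{s_1}u$ and $\tilde m=m-p\Rp s_1$, this says that $y^{\alpha_2-1}D_yU\in L^p_{\tilde m}$ if and only if $z=0$.

For $k\ge0$, $z=0$ is the boundary condition. For $k<0$ it is automatic: otherwise $v\sim-e^{-\nu r}z/(2\nu)$, which contradicts $e^{\alpha_1r}\Delta_xv\in X_w$ because $w+\alpha_1<\Rp\nu$. The term $y^{\alpha_2}D_{yy}U$ is now obtained from $y^{s_1}L_yu=D_{yy}U+(1+2\nu)y^{-1}D_yU$. The term $y^{\alpha_1/2}\nabla_xU$ is obtained by interpolation in $x$. Finally, $y^{\alpha_2/2}|D_yU|\le y^{\alpha_2-1}|D_yU|$ for $y\le1$, and for $y\geq1$ we use the usual interpolation inequality on dyadic intervals.
\qed

\section{The angle $\omega$}
Complex conjugation shows that $\omega$ is unchanged when $\nu$ is replaced by $\bar\nu$. So we assume $\Ip\nu\ge0$, and we put $\vartheta=\arg D\in[0,\pi]$ when $\Rp\nu\ge0$. Define
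$$
\Omega(\vartheta)=\begin{cases}(1-a/k)\,\vartheta,&k>a,\\ 0,&0\le k\le a,\\ \big(\vartheta-\frac a{|k|}(\pi-\vartheta)\big)^+,&k<0.\end{cases}
$$
Since $\alpha_1=k-a$, in each of the three cases $\Omega(\vartheta)\le\pi/2$ is equivalent to \eqref{sector}. We already know that $\omega=\Omega(\vartheta)$ if $k\in\{0,a\}$, or if $k<0$ and $\vartheta=\pi$. These cases are omitted from the proofs below.

By the identity theorem, \eqref{trans} extends to complex $s$. Thus
\begin{equation}\label{rot}
W(\lambda,\tau)=0\quad\Longrightarrow\quad W(\lambda e^{ias},\tau e^{iks})=0,
\end{equation}
provided that the leading coefficients avoid $]-\infty,0]$ during the rotation.

\subsection{Upper bounds}
\begin{prop}\label{upper}
If $\nu$ is real, then $\omega=0$. If $\Rp\nu\ge0$, then $\omega\le\Omega(\vartheta)$, and the inequality is strict when $\vartheta<\pi$ and $\Omega(\vartheta)>0$.
\end{prop}
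{\sc Proof.} Let $W(\lambda,\tau)=0$ and $v=v_-$. If $\nu$ is real, we integrate
$$
\big(\bar v(v'-\nu v)\big)'=|v'-\nu v|^2+(\lambda e^{ar}+\tau e^{kr})|v|^2 .
$$
The boundary terms vanish, see \eqref{as1}, so $\lambda<0$ when $\tau=1$. Hence $\omega=0$.

If $0<\vartheta<\pi$, then $\int(|v'|^2+q|v|^2)=0$. If $\vartheta=\pi$ and $k>0$, integrating $\Ip(\bar vv')'$ gives $|\nu|+\int\Ip q\,|v|^2=0$. We take imaginary parts, in the first identity also after multiplication by $e^{-i\vartheta}$, and conclude that
\begin{equation}\label{arcs}
\arg\lambda,\ \arg\tau\ \text{ cannot both lie in }[0,\pi],\text{ nor both in }[\vartheta-\pi,\vartheta].
\end{equation}
So a zero $(\lambda,1)$ with $\lambda\notin\,]-\infty,0]$ has $\beta=\arg\lambda\in\,]-\pi,0[$. We apply \eqref{rot} with
$$
s=\frac{\vartheta}{\max\{a,k\}}\quad(k>0),\qquad s=\min\Big\{\frac\vartheta a,\frac{\pi-\vartheta}{|k|}\Big\}\quad(k<0).
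$$
Then $ks\in[\vartheta-\pi,\vartheta]$ and $\beta+as<\vartheta$. By \eqref{arcs} we must have $\beta+as<\vartheta-\pi$, that is
$$
\pi-|\beta|<\vartheta-as=\Omega(\vartheta).
$$
The rotation is allowed except when $k>a$ and $\vartheta=\pi$. In that case we use $s<\pi/k$, let $s\to\pi/k$, and obtain the weak inequality. Strictness for $\omega$ follows since a positive supremum is attained.
\qed

\begin{prop}\label{special}
\begin{itemize}
\item[(i)] If $k=2a$, then $\omega=|\arg(2\nu+a)|<\pi/2$.
\item[(ii)] If $k>a$, $\Rp\nu\ge0$ and $|\Ip\nu|\le\Rp\nu+a/2$, then $\omega<\pi/2$.
\end{itemize}
\end{prop}
{\sc Proof.} (i) This is the Morse potential. For $\tau=1$ and $z=2e^{ar}/a$,
$$
v_-=e^{\nu r-z/2}\,{}_1F_1\Big(\frac{\lambda+2\nu+a}{2a};1+\frac{2\nu}a;z\Big).
$$
It decays at $+\infty$ exactly when $-\lambda=2\nu+(2j+1)a$ with $j=0,1,\dots$

(ii) Let $W(\lambda,1)=0$, $\nu=\sigma+i\mu$ and $U=e^{-\nu r}v_-$. Then $U''+2\nu U'=(\lambda e^{ar}+e^{kr})U$, and $U'=O(e^{ar})$ at $-\infty$. Write $\langle f\rangle=\int fe^{2\sigma r}dr$ and
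$$
E=\langle|U'|^2+e^{kr}|U|^2\rangle,\quad F=\langle e^{ar}|U|^2\rangle,\quad G=\langle e^{-ar}|U'|^2\rangle,\quad I=\langle U'\bar U\rangle .
$$
Multiplying the equation by $\bar U$ and by $e^{-ar}\bar U'$ and integrating by parts, we get
$$
\lambda F=-E+2i\mu I,\qquad \Rp(\lambda\bar I)=\Big(\sigma+\frac a2\Big)G+\Big(\sigma+\frac{k-a}2\Big)\langle e^{(k-a)r}|U|^2\rangle .
$$
Since $|I|^2\le FG$, it follows that
$$
-E\Rp I=F\Rp(\lambda\bar I)>\Big(\sigma+\frac a2\Big)|I|^2\ge(2\sigma+a)|\Rp I|\,|\Ip I| .
$$
Hence $E>(2\sigma+a)|\Ip I|\ge2|\mu\Ip I|$, and $F\Rp\lambda=-E-2\mu\Ip I<0$. As a positive supremum is attained, $\omega<\pi/2$.
\qed

\subsection{Large discriminants}
\begin{prop}\label{lower}
If $\Rp\nu\ge0$ and $|D|\to\infty$ with $\vartheta$ fixed, then $\omega\to\Omega(\vartheta)$.
\end{prop}
{\sc Proof.} We may assume $\Omega(\vartheta)>0$, so that $\vartheta>0$ and either $k>a$ or $k<0$. The function
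$$
V(r)=1+\frac{ae^{kr}-ke^{ar}}{k-a}=\frac{ak}2r^2+O(r^3)
$$
has the sign of $k$ for real $r\ne0$, and $|V|\ge C^{-1}\min\{r^2,1\}(1+e^{ar})$. For $z$ in a fixed large disc we choose
$$
\tau=\frac{aD}{k-a},\qquad\lambda=-\frac{kD}{k-a}+z|D|^{1/2},\qquad\text{so that}\quad q=DV+z|D|^{1/2}e^{ar}.
$$

We study $v''=qv$ on the path $\zeta(t)=t-i\eps\min\{t,1\}$, $t\in\R$. Here $\eps=0$ if $\vartheta<\pi$, and $\eps>0$ is small and fixed if $\vartheta=\pi$. In the latter case $k>a$ and, uniformly in $t\ne0$,
$$
\log\frac{V(\zeta(t))}{V(t)}=-i\eps\min\{t,1\}\frac{V'(t)}{V(t)}+O(\eps^2).
$$
The function $\min\{t,1\}V'/V$ is bounded and nonnegative, and it is bounded away from $0$ for $t\ge1$. Since $\zeta'=1-i\eps$ for $t<1$, we get $-C\eps\le\arg(\zeta'V(\zeta))\le-\eps/C$. Consequently, in all cases, $1/\zeta'$ and $e^{i\vartheta}\zeta'V(\zeta)$ take their values in a fixed sector of opening less than $\pi$.

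In the variable $s=|D|^{1/4}t$ the equation becomes
\begin{equation}\label{resc}
\frac d{ds}\Big(\frac1{\zeta'}\frac{du}{ds}\Big)=Qu,\qquad Q=\zeta'\big(|D|^{1/2}e^{i\vartheta}V(\zeta)+ze^{a\zeta}\big).
\end{equation}
Fix $s_0$ large. For large $|D|$, the first term of $Q$ dominates $1+|ze^{a\zeta}|$ on $|s|\ge s_0$. So the form
$$
\mathfrak b(u,\tilde u)=\int\Big(\frac1{\zeta'}\,u_s\overline{\tilde u_s}+Qu\overline{\tilde u}\Big)ds
$$
satisfies $|\mathfrak b(u,u)|\ge C^{-1}\|u\|^2_{H^1}$ on each half-line $\pm s\ge s_0$, uniformly in $z$ and $|D|$.

Let $u_-$ be a multiple of $v_-\circ\zeta$, which decays at $-\infty$, and let $u_+$ be the solution decaying at $+\infty$ along the path. By coercivity we can normalize them by $u_\pm(\pm s_0)=1$, and they are then holomorphic in $z$. For a fixed test function $\chi$ with $\chi(\pm s_0)=1$ we have $\mathfrak b(u_\pm,u_\pm)=\mathfrak b(u_\pm,\chi)$. Hence $u_\pm$ are bounded in $H^1$ on their half-lines.

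As $|D|\to\infty$, equation \eqref{resc} converges locally uniformly to
$$
u_{ss}=\big(\gamma^2s^2+(1-i\eps)^2z\big)u,\qquad\gamma^2=\frac{ak}2e^{i\vartheta}(1-i\eps)^4,\quad\Rp\gamma>0 .
$$
So $u_\pm$ converge in $C^1_{loc}(\R)$ to the unique normalized solutions of this equation which are square integrable near $\pm\infty$. The Wronskians converge boundedly in $z$. The limit Wronskian vanishes exactly when $(1-i\eps)^2z=-(2j+1)\gamma$, $j=0,1,\dots$ By Hurwitz's theorem, for all large $|D|$ there is a $z$ in our disc for which $u_+$ and $u_-$ are proportional. This means that $W(\lambda e^{-ia\eps},\tau e^{-ik\eps})=0$.

Here $\arg\lambda=\vartheta-\pi+o(1)$, while $\arg\tau=\vartheta$ if $k>a$ and $\arg\tau=\vartheta-\pi$ if $k<0$. We rotate by \eqref{rot} until the second parameter is positive. The first one then has argument $\Omega(\vartheta)-\pi+o(1)$, and the rotation is allowed since $\Omega(\vartheta)>0$. Thus $\omega\ge\Omega(\vartheta)-o(1)$, and Proposition \ref{upper} concludes the proof.
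\qed

\subsection{The sharp sector}
\begin{teo}\label{main}
Let $\alpha_1\in\R$, $\alpha_2\ne2$, $b,c\in\C$ and $\Rp\nu\ge0$. Exclude the case $k=0$, $D<0$, and assume \eqref{G}.
\begin{itemize}
\item[(i)] Suppose that $D=0$, or that $|\arg D|\le\vartheta_*$, or that $ak>0$ and $|\Ip\nu|\le\Rp\nu+|a|/2$. Then $\cL_\nu$ generates a bounded analytic semigroup in $L^p_m$ with maximal regularity, and \eqref{split} holds if and only if \eqref{S} does.
\item[(ii)] Let $\vartheta_*<\vartheta\le\pi$. There is $D_0$, depending only on $\alpha_1,\alpha_2,\vartheta$, such that $\cL_\nu$ does not generate a $C_0$-semigroup when $|\arg D|=\vartheta$ and $|D|\ge D_0$. If in addition $\vartheta<\pi$ or $ak<0$, no realization of $\cL$ does.
\end{itemize}
\end{teo}
{\sc Proof.} (i) If $D=0$, then $\omega=0$. If $\vartheta\le\vartheta_*$, then $\Omega(\vartheta)\le\pi/2$, and Proposition \ref{upper} gives $\omega<\pi/2$ unless $\vartheta=\pi$ and $\Omega(\pi)=\pi/2$. In that case $k=2a$ and Proposition \ref{special}(i) applies. Under the third hypothesis we use Proposition \ref{special}(ii) if $k>a$, while $\omega=0$ if $0<k\le a$. Theorems \ref{gen} and \ref{dom} give the result.

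(ii) By Proposition \ref{lower}, $\omega>\pi/2$ for large $|D|$. If $\vartheta<\pi$, then also $\Rp\nu\ge|a|/2$ for large $|D|$. We apply Theorem \ref{gen} and Proposition \ref{none}(ii).
\qed

\section{Further results and examples}
\subsection{The case $\alpha_2-\alpha_1=2$, $D<0$}
Let $a>0$, $k=0$ and $D<0$. Let $\nu(\xi)$ be the root of $D+|\xi|^2$ in the closed first quadrant. Denote by $R_z(\lambda)$ the operator $R(\lambda,0)$ constructed with $(D,\nu)$ replaced by $(z^2,z)$. The natural symbol of the resolvent is $R_{\nu(\xi)}(\lambda)$, and it is singular on the sphere $|\xi|^2=|D|$. Fix $\chi\in C_c^\infty(\R^N)$ equal to $1$ near the ball $|\xi|^2\le|D|$.

\begin{prop}\label{BR}
Assume \eqref{G}. Then $R_{\nu(\xi)}(1)$ is a multiplier in $X_w$ if and only if $\chi(\xi)\nu(\xi)$ is a multiplier in $L^p(\R^N)$. In this case $R_{\nu(\xi)}(\lambda)$ is the symbol of the resolvent of a realization which generates a bounded analytic semigroup of angle $\pi/2$ with maximal regularity.
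\end{prop}
{\sc Proof.} Let $|\arg\lambda|\le\phi<\pi$ and let $\rho<0$ be close to $0$. For large $|\xi|$ the hypothesis of Theorem \ref{weis}(ii) for $\lambda R_{\nu(\xi)}(\lambda)$ follows from Step 1 of Proposition \ref{green}, since $J=\emptyset$. By Step 2 and Lemma \ref{kern}, $\lambda R_z(\lambda)$ is holomorphic in $z$ and $\mathcal R$-bounded for $z$ in bounded subsets of $\{\Rp z>\rho/2\}$. So the symbol causes no difficulty away from the sphere. Near $z=0$ we write
$$
R_z(\lambda)=S_0(\lambda,z^2)+zS_1(\lambda,z^2),
$$
where $\lambda S_0$ and $\lambda S_1$ are holomorphic and $\mathcal R$-bounded. As $\nu(\xi)^2$ is smooth, the multipliers $\lambda R_{\nu(\xi)}(\lambda)$ are $\mathcal R$-bounded if $\chi\nu$ is a multiplier.

The scalar version of the proof of Theorem \ref{gen} shows that $R_z(\lambda)$ is a resolvent in $Y_w$. Hence the multipliers satisfy the resolvent identity. They are right inverses of $\lambda-\cL_{max}$ and left inverses on test functions, so they form the resolvent of a realization, to which Theorem \ref{weis}(i) applies.

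Conversely, $\partial_nI_n=-K_0$ and $\partial_nK_n=0$ at $n=0$, so $S_1(1,0)\ne0$. Pairing the symbol with suitable functions of $r$ gives a scalar multiplier which equals $f_0+\nu f_1$ near the sphere, with $f_0,f_1$ smooth and $f_1\ne0$. Therefore $\chi\nu$ is a multiplier.
\qed

The imaginary part of $\chi\nu$ is the Bochner--Riesz multiplier of order $1/2$. So the condition fails if $N|\frac1p-\frac12|\ge1$, see \cite[Chapter IX]{Stein}. The usual dyadic decomposition in the distance from the sphere shows that it holds if $(N-1)|\frac1p-\frac12|<\frac12$, hence for all $p$ if $N\le2$.

\subsection{Examples}
\emph{The operator $y^\alpha(\Delta_x+L_y)$.} Here $k=2$. If $\alpha\le1$, generation is equivalent to \eqref{G} for all complex $b,c$. If $1<\alpha<2$, the sharp sector is $|\arg D|\le\pi/\alpha$. If $\alpha>2$, it is $|\arg D|\le\pi-\pi/\alpha$. In this last sector the maximal operator is a generator exactly when
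$$
\Rp s_1+2-\alpha<\frac{m+1}p<\Rp s_2,
$$
and \eqref{split} holds exactly when also $\frac{m+1}p<\Rp s_2+2-\alpha$. In particular, no realization of $y^\alpha\Delta$ with $\alpha>2$ is a generator in the unweighted space.

\medskip
\noindent\emph{Baouendi--Grushin operators.} For $y^\alpha\Delta_x+L_y$ the sharp sector is $|\arg D|\le\frac\pi2+\frac\pi{|\alpha|}$. No condition on $D$ is needed if $-2<\alpha\le2$. If $\alpha>2$, every real $D\ge-1$ is allowed, but large negative values are not. If $\alpha<-2$ and $D<0$, no realization is a generator.

\medskip
\noindent\emph{The operator $y\Delta+cD_y$.} Take $\nu=(c-1)/2$, $a=1$, $k=2$, and let $0<\frac{m+1}p<\Rp c$. By Proposition \ref{special}(i) and Theorems \ref{gen} and \ref{dom}, the operator with domain $W^{2,p}_{\mathcal N}(1,1,m)$ generates a semigroup with maximal regularity, whose angle of analyticity is exactly $\pi/2-|\arg c|$.

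\end{document}
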